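# Minimal wiring of a topographic projection requires bundled arbors

Claude

*Autonomous unpublished manuscript*

## Abstract

Chklovskii derived a square-root rule for axonal and dendritic arbor sizes by optimizing, up to numerical factors, over layouts in which all axons have one size. I minimize the wiring volume over all layouts. In two dimensions, for divergence $D$ and convergence $C$ with $1\ll D\ll C$, the minimal volume per unit area is asymptotically $\sqrt{h_ah_d\sigma}$. Here $h_a,h_d$ are the fiber cross-sections and $\sigma$ is the density of connections. The best layout with identical axons costs twice as much. In every nearly optimal layout, overlapping dendrites run in common bundles and axons are single branches with uniformly distributed lengths. I extend the calculation to synapses of finite size and to random connections. In three dimensions the size ratio follows a cube-root rule, and identical axons lose by an unbounded factor.

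## I. Introduction

The shape of a neuron can reveal its connections only if we know how the two are related. Wiring economy supplies such a relation: among the shapes that implement a circuit, one looks for those of least volume. The resulting predictions depend on which shapes are allowed to compete.

Chklovskii [1] applied this principle to a topographic projection in which each input neuron contacts $D$ nearby outputs and each output receives $C$ nearby inputs. For two-dimensional layers he gave all axons a size $s_a$ and made each dendrite a mesh of spacing $s_a$ and diameter $s_d$. Optimizing $s_a$, with numerical factors omitted, gave $s_d/s_a=\sqrt{Ch_a/(Dh_d)}$. This leaves open whether another kind of layout is cheaper, and what an optimal layout must look like.

Here I let every neuron have its own arbitrary tree. When the two layers differ strongly in density, the outcome is the following rule: *The wide arbors should run together in common bundles, and each narrow arbor should be a single branch to the nearest bundle.* I prove that this rule halves the volume needed with identical axons and that every nearly optimal layout obeys it.

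Later work on wiring economy derived scaling estimates for all-to-all networks [2] and optimized a single dendrite with prescribed targets [3,4]. The closest mathematical work concerns the average-distance problem [5], in which one connected set of given length is placed as near as possible to the points of a region. Mosconi and Tilli [6] found its asymptotics. In a planar region of area $S$, the least mean distance to a set of large length $b$ is asymptotically $S/(4b)$, and a comb attains it. I borrow the comb and the neighborhood-area estimate behind that result. The present problem differs in that many overlapping trees of two kinds are chosen together, and each must meet many others. I know of no earlier sharp solution of this coupled problem.

Section II treats two dimensions. Section III adds finite synapse size and random connections, and Section IV treats three dimensions. Section V discusses anatomy and limitations. All proofs are in Methods.

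## II. Topographic projection in two dimensions

Place input cell bodies $x_i$ and output cell bodies $y_j$ in the plane, with densities $n_1$ and $n_2$. Each input has $D$ partners and each output has $C$, so $\sigma=n_1D=n_2C$.

An *arbor* is a finite tree of straight segments containing the cell body. Its branches may cross in projection without joining. A *layout* assigns axons $A_i$ of lengths $a_i$ and dendrites $B_j$ of lengths $b_j$ so that $A_i$ meets $B_j$ for every connected pair. Other contacts are allowed and form no synapse. As in [1], only wiring parallel to the layers is counted, and fibers do not obstruct one another.

To define averages I take all structures to be periodic. The period of a layout may be any multiple of that of the wiring diagram, and no bound depends on it. The volume per unit area is

$$V=\alpha\bar a+\beta\bar b,\qquad \alpha=n_1h_a,\quad \beta=n_2h_d,$$

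where bars denote means over neurons. Its infimum over layouts is $V_{\min}$. I assume $\beta\le\alpha$; otherwise axons and dendrites exchange roles. Define

$$S=\pi R^2=\frac C{n_1},\qquad \epsilon=\sqrt{\frac\beta\alpha}=\sqrt{\frac{Dh_d}{Ch_a}},\qquad t=\epsilon\sqrt S,\qquad V_0=\alpha t=\sqrt{h_ah_d\sigma}. \tag{1}$$

I use two assumptions.

**(E) Even spacing.** The plane is divided into tiles $Q_i$ of area $1/n_1$, each lying within distance $\delta$ of its cell body $x_i$. Put $\gamma=\delta/t$.

**(T) Topography.** The outputs likewise have tiles of area $1/n_2$, each within distance $\eta R$ of its cell body. Pairs at distance at most $(1-\eta)R$ are connected, and pairs farther apart than $(1+\eta)R$ are not.

For example, let the outputs form a square sublattice of a square input lattice. Connect each input to its $D$ nearest outputs, breaking ties with the period of the output lattice. Counting tiles verifies both assumptions with $\gamma=\sqrt{h_a/(2Dh_d)}$ and $\eta=\sqrt{\pi/(2D)}$. At fixed $h_a/h_d$, the limit $\epsilon,\gamma,\eta\to0$ therefore means $1\ll D\ll C$.

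**Theorem 1 (minimal volume).** *Under (E), every layout of any wiring diagram with divergence $D$ and convergence $C$ satisfies*

$$V/V_0\ge1-\gamma-\pi\epsilon^2/3. \tag{2}$$

*Under (E) and (T), for every $\epsilon\le1$,*

$$1+0.12\,\epsilon-4(\gamma+\eta)\;\le\;V_{\min}/V_0\;\le\;(1+2.4\,\epsilon)(1+\eta). \tag{3}$$

Thus $V_{\min}/V_0\to1$ as $\epsilon,\gamma,\eta\to0$. When $\gamma$ and $\eta$ are negligible, Eq. (3) fixes the order of the minimum at every density ratio and shows that the relative correction is exactly of order $\epsilon$. By Eq. (2), no other diagram with the same $C$ and $D$ is asymptotically cheaper than the topographic one.

The upper bound has a simple explanation. Draw parallel tracks of spacing $w$, shared by all dendrites. Each dendrite follows the tracks across its field, which takes length about $S/w$. Each axon goes to the nearest track, an average distance $w/4$, and finds all its partners there. The volume $\alpha w/4+\beta S/w$ equals $V_0$ at $w=2t$.

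The main features of this construction are forced. Choose an input $i$ uniformly, and choose two of its partners $j,k$ uniformly and independently. Let $z_{ij}\in A_i\cap B_j$ be the site of a synapse, and let $u_j(x)$ be the distance from $x$ to $B_j$. Angular brackets denote averages over the random choices.

**Theorem 2 (form of the optimum).** *Assume (E) and (T), and let $\epsilon,\gamma,\eta\to0$. Every sequence of layouts with $V/V_{\min}\to1$ has these properties.*

*(a) Axons and dendrites each take half the volume: $\bar a\sim t/2$ and $\bar b\sim S/(2t)$.*

*(b) The distribution of $a_i/t$ tends to the uniform distribution on $[0,1]$.*

*(c) Axons are asymptotically straight and unbranched, with their synapses gathered at the tip:*
$$\langle a_i-|z_{ij}-x_i|\rangle=o(t),\qquad \langle|z_{ij}-z_{ik}|\rangle=o(t).$$

*(d) Overlapping dendrites are bundled: for each fixed $m$,*
$$\max_{|x-x_i|\le mt}|u_j(x)-u_k(x)|/t\to0\quad\text{in probability.}$$

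By (d), every branch of one dendrite in the window lies within $o(t)$ of the other dendrite. Part (a) proves the square-root rule without restricting the layout, and supplies its coefficient. With $s_d=2R$ the field diameter and $s_a=\bar a$,

$$\frac{s_d}{s_a}\sim\frac4{\sqrt\pi}\sqrt{\frac{Ch_a}{Dh_d}}. \tag{4}$$

By (b), however, there is no single optimal axon size. Imposing one has a definite price.

**Theorem 3 (price of uniformity).** *In the same limit, with dendrites unrestricted, the least volume is asymptotic to $\sqrt2\,V_0$ if all axons have equal length. It is asymptotic to $2V_0$ if all axons are translates of one arbor.*

The calculation in [1], with its omitted factors set to one, gives $2V_0$. It is therefore asymptotically exact for identical axons and twice the unrestricted minimum.

## III. Finite synapses and random connections

The layout above puts all synapses of an axon at one point. To prevent this, require each synapse to occupy its own connected stretch of axon, of length $\lambda$, containing the contact point. Different stretches may share only endpoints. Crowding is measured by

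$$\chi=D\lambda/t=\lambda\sqrt{\sigma h_a/h_d}.$$

**Theorem 4 (finite synapses).** *Assume (E) and (T), fix $\chi$, and let $\epsilon,\gamma,\eta\to0$. The constrained minimum satisfies $g(\chi)-o(1)\le V_{\min}/V_0\le G(\chi)+o(1)$, where*

$$G(\chi)=\frac{\chi+\sqrt{\chi^2+4}}2,\qquad g(\chi)=\begin{cases}1+\chi/2,&\chi\le1,\\ \chi+1/(2\chi),&\chi\ge1.\end{cases} \tag{5}$$

*For every $\chi$, $G<1.1\,g$, and layouts with identical axons have $\liminf V/V_0>G(\chi)$.*

The two bounds agree to first order in $\chi$. The upper bound is obtained by spreading each bundle into a band of width about $D\lambda$. The bands cover a fraction $\chi/\sqrt{\chi^2+4}$ of the layer, so evenly spread dendrites reappear in this construction when crowding is strong.

Next I return to point synapses and let connections be random. Take commensurate square lattices and fix $h_d/h_a$. Connect a pair at distance $r$ with probability $p(r)$, independently apart from periodic repetition. Now $D=n_2\int p\,d^2x$ and $C=n_1\int p\,d^2x$. I consider two profiles, each with arbitrary $0<p_0\le1$:

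- A flat profile, $p=p_0$ for $r\le R$ and zero beyond.
- A Gaussian profile, $p=p_0e^{-r^2/2\ell^2}$, for which I set $R=\ell\sqrt{2\ln D}$.

**Theorem 5 (random connections).** *As $D\to\infty$ and $C/D\to\infty$, in probability,*

$$V_{\min}\sim\sqrt{\frac{h_ah_d\sigma}{p_0}}\ \ \text{(flat)},\qquad V_{\min}\sim\sqrt{\frac{h_ah_d\sigma\ln D}{p_0}}\ \ \text{(Gaussian)}. \tag{6}$$

*Layouts with $V/V_{\min}\to1$ obey Eq. (4), with $s_d=2R$.*

A Gaussian tail thus changes the scaling of the volume but preserves the size ratio.

## IV. Topographic projection in three dimensions

Let the two populations be intermingled in space, with fixed degrees $D$ and $C$. Assumptions (E) and (T) carry over with volumes in place of areas. Put

$$S=\frac{4\pi R^3}3=\frac C{n_1},\qquad t_3=(4\epsilon^2)^{1/3}R,\qquad \gamma_3=\frac\delta{t_3},\qquad V_3=\alpha t_3=\Big(\frac3\pi n_1^2Dh_a^2h_d\Big)^{1/3}.$$

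**Theorem 6 (cube-root rule).** *As $\epsilon,\gamma_3,\eta\to0$,*

$$1-o(1)\le V_{\min}/V_3\le1.002+o(1).$$

*Layouts with $V/V_{\min}\to1$ eventually satisfy*

$$\frac{s_d}{s_a}=c\Big(\frac{Ch_a}{Dh_d}\Big)^{1/3},\qquad 1.79<c<1.99. \tag{7}$$

*If all axons are translates of one arbor, then $V/V_3\ge\sqrt{2\pi/(3\gamma_3)}-\pi\gamma_3$.*

On a cubic lattice with fixed cross-sections, the last bound grows as $D^{1/6}$.

## V. Discussion

### A. Comparison with anatomy

Theorem 2 makes predictions beyond a ratio of sizes. Wide arbors that share inputs should fasciculate. The narrow arbors should vary in length, with the variation set by the distance from the cell body to the nearest bundle. Testing these statements requires neighboring cells reconstructed in the same tissue.

Fasciculation is known in the retina, among starburst amacrine cells [7] and among overlapping direction-selective ganglion cells [8]. These observations agree qualitatively with the rule, but they do not show that economy is the cause. I have made no quantitative comparison with data.

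Theorem 5 also limits what morphology can reveal. For the flat profile, $4n_1\bar a^2h_a/h_d\sim D/p_0$. Arbor sizes therefore determine $C/D$, but they determine $D$ only if the connection probability is known.

### B. Other factors and remaining gaps

The model omits conduction delays, tapering, exclusion between fibers and crowding of synapses along dendrites. It also assigns no cost to the developmental coordination that bundling requires.

Within the model, I have not closed the gaps of 10% in Theorem 4 and 0.2% in Theorem 6. Nor have I found the exact planar minimum at fixed $\epsilon$. At $\epsilon=1$ and $\gamma,\eta\to0$, Eq. (14) below and a layout of perpendicular segments place $V_{\min}/V_0$ between $\sqrt\pi$ and $4/\sqrt\pi$.

## VI. Methods

I repeatedly use a classical identity of integral geometry [9], whose proof for trees is short. Let $T$ be a tree of length $l$ and let $K$ be a closed convex set. Let $N(K)$ count the pieces of $T$ inside $K$, with connectedness taken along the tree.

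Each edge meets $K$ in an interval or not at all. Since there are no cycles, joining these intervals at a vertex $v\in K$ lowers the count by $\deg v-1$. Hence

$$N(K)=\#\{\text{edges meeting }K\}-\sum_{v\in K}(\deg v-1).$$

The sum of $\deg v-1$ over all vertices is one less than the number of edges. Integrating over translations of $K$ therefore gives

$$\int N=2rl+\pi r^2\ \ \text{(disc)},\qquad \int N=\pi r^2l+\tfrac43\pi r^3\ \ \text{(ball)}, \tag{8}$$

$$\int N\le l+2r\ \ \text{(strip)},\qquad \int N\le2rl+\pi r^2\ \ \text{(cylinder)}. \tag{9}$$

Here $r$ is the radius or half-width. The strip and cylinder are infinite and are translated perpendicular to their axes. Since $N\ge1$ whenever $K$ meets $T$, Eq. (8) bounds the area or volume of the $r$-neighborhood of $T$.

### A. Projection in two dimensions

**Proof of Eq. (2).** Let $F_j$ be the union of the tiles of the partners of output $j$. Its area is $S$. Choose an input $i$, a partner $j$ and a point $x\in Q_i$, each uniformly. Because degrees are constant in each layer, $j$ is then uniform and $x$ is uniform in $F_j$.

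Put $u=u_j(x)$. Since $A_i$ meets $B_j$, and by Eq. (8),

$$u\le a_i+\delta,\qquad P(u\le r)\le\frac{2r\bar b+\pi r^2}S. \tag{10}$$

Integrating $P(u>r)$ from $0$ to any $\tau>0$ gives

$$\bar a+\delta\ge\langle u\rangle\ge\langle\min(u,\tau)\rangle\ge\tau-\frac{\tau^2\bar b+\pi\tau^3/3}S. \tag{11}$$

Set $\tau=t$ and use $t^2/S=\beta/\alpha$. This gives Eq. (2).

**Upper bound in Eq. (3).** Put $\rho=(1+\eta)R$. Draw tracks of spacing $w$ parallel to a period vector, which I call horizontal, with a uniformly random vertical offset. Spacings compatible with some multiple of the period are dense, and the estimates are continuous in $w$. I may therefore treat $w$ as free.

Each axon is the vertical segment to the nearest track. Its expected length is $w/4$.

For output $j$, let $Z_j$ be the region swept by the disc of radius $\rho$ about $y_j$ as it moves up and down by $w/2$. This region has area $\pi\rho^2+2\rho w$ and contains the axon tips of all partners of $j$. The dendrite is a comb. Its teeth are the parts of the tracks in $Z_j$, and its trunk is the shortest vertical segment that contains $y_j$ and meets every tooth.

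The teeth have expected total length $\pi\rho^2/w+2\rho$. The height of the top tooth above $y_j$ is uniform on $[\rho-w/2,\rho+w/2]$, and the bottom tooth is symmetric. The trunk thus has expected length $2\rho+(w/2-\rho)_+^2/w$, where $f_+=\max(f,0)$. For $w\le2\sqrt\pi\rho$ the last term is below $0.17\rho$. Some offset therefore achieves

$$V\le\frac{\alpha w}4+\beta\Big(\frac{\pi\rho^2}w+4.17\rho\Big). \tag{12}$$

Take $w=2\sqrt\pi\epsilon\rho$. Since $\beta R=\epsilon V_0/\sqrt\pi$ and $4.17/\sqrt\pi<2.4$, the upper bound follows.

**Lower bound in Eq. (3).** The improvement over Eq. (2) comes from the part of a dendrite's neighborhood that spills outside its field. Put

$$R_-=(1-2\eta)R-\delta\ge(1-2\eta-2\gamma)R.$$

If $R_-\le0$, the claimed bound is negative and holds trivially. Otherwise take $R_-$ as the unit of length.

For each point $x\in Q_i$, let $A_x$ be $A_i$ extended by the segment from $x_i$ to $x$. Define $B_y$ similarly from the output tiles. Their lengths $a(x),b(y)$ have spatial means

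$$a\le\bar a+\delta,\qquad b\le\bar b+\eta R. \tag{13}$$

By (T), $A_x$ meets $B_y$ whenever $|x-y|\le1$. I derive two inequalities from this.

For a unit vector $e$, let $\phi_x(e)=\max_{z\in A_x}(z-x)\cdot e$, and define $\psi_y(e)$ likewise for $B_y$. A common point of $A_x$ and $B_{x+e}$ gives $\phi_x(e)+\psi_{x+e}(-e)\ge1$. The width $\phi_x(e)+\phi_x(-e)$ is at most the total projected length of the edges, whose average over directions is $2a(x)/\pi$. The same holds for $B_y$. Averaging over $x$ and $e$ gives

$$a+b\ge\pi. \tag{14}$$

Next, Eq. (8) implies

$$\int_{\mathbb R^2}\big(\tau-\operatorname{dist}(x,B_y)\big)_+\,dx\le\tau^2b(y)+\pi\tau^3/3.$$

For $|x-y|\le1$ the distance is at most $a(x)$. For $x=y+(1+s)e$ with $s\ge0$, it is at most $a(y+e)+s$. Average over $y$, apply Jensen's inequality and set $\tau=2a$:

$$\pi a+2\pi\int_0^a(a-s)(1+s)\,ds\le4a^2b+\frac{8\pi a^3}3.$$

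Rearranging,

$$b\ge\frac\pi{4a}+\frac\pi4-\frac{7\pi a}{12}. \tag{15}$$

The same holds with $a$ and $b$ exchanged.

Let $m=\min(a,b)$ and $M=\max(a,b)$. Then $M-\pi/(4m)\ge0.22$ in each of three cases:

- For $m\le0.3$, this follows from Eq. (15).
- For $0.3\le m\le\pi/2$, use Eq. (14). The function $\pi-m-\pi/(4m)$ is concave and exceeds $0.22$ at both endpoints.
- For $m\ge\pi/2$, use $M\ge m$.

Since $\alpha\ge\beta$,

$$\alpha a+\beta b\ge\alpha m+\beta M\ge\sqrt{\pi\alpha\beta}+0.22\beta.$$

Restoring units and using Eq. (13), I obtain

$$V/V_0\ge(1-2\eta-2\gamma)(1+0.12\epsilon)-\gamma-\eta.$$

This implies Eq. (3) and completes Theorem 1. ∎

**Proof of Theorem 2.** Put $\kappa=2t\bar b/S$, so that $V/V_0=\bar a/t+\kappa/2$. Keeping the terms discarded in Eq. (11) gives the identity

$$\frac V{V_0}-1+\gamma+\frac{\pi\epsilon^2}3=\frac{\langle a_i+\delta-u\rangle}t+\frac{\langle(u-t)_+\rangle}t+\int_0^1\big[\kappa s+\pi\epsilon^2s^2-P(u\le st)\big]ds. \tag{16}$$

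By Eq. (10), the first two terms and the integrand are nonnegative. By Theorem 1 the left side tends to zero, so all three terms do.

The sequence $\kappa$ is bounded. Pass to any subsequence on which it has a limit $\kappa_*$. The monotone functions $P(u\le st)$ converge to $\kappa_*s$ in $L^1(0,1)$, hence at every $0<s<1$. This forces $\kappa_*\le1$. For $s>1$, the second term gives $P(u\le st)\to1$, so Eq. (10) forces $\kappa_*s\ge1$. Therefore $\kappa_*=1$, which proves (a).

It follows that $u/t$ becomes uniform on $[0,1]$. The first term of Eq. (16) transfers this to $a_i/t$, proving (b).

For (c), put $d_j=a_i-|z_{ij}-x_i|$. Then $0\le d_j\le a_i+\delta-u$, so $\langle d_j\rangle=o(t)$. The part of the axon off the path from $x_i$ to $z_{ij}$ has length at most $d_j$. Every piece of the path from $z_{ij}$ to $z_{ik}$ lies off one of the two paths from $x_i$. Hence $|z_{ij}-z_{ik}|\le d_j+d_k$, proving (c).

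For (d), the first term of Eq. (16) gives $\langle|u_j(x)-u_k(x)|\rangle=o(t)$. Fix a vector $v$. Both $F_j$ and $F_j-tv$ have area $S$, and both lie in a disc of radius $\rho+\delta+t|v|$, whose area is $S(1+o(1))$. So $x+tv\in F_j\cap F_k$ with probability tending to one.

The triple $(x,j,k)$ has constant density on the set $\{x\in F_j\cap F_k\}$, taken modulo periods. A change of variables therefore gives

$$\big\langle|u_j(x+tv)-u_k(x+tv)|\,\mathbf 1_{x+tv\in F_j\cap F_k}\big\rangle\le\langle|u_j(x)-u_k(x)|\rangle=o(t).$$

Apply this to a finite, arbitrarily fine net of vectors in $|v|\le m+1$. Since $u_j-u_k$ is 2-Lipschitz and $|x-x_i|\le\delta=o(t)$, (d) follows. ∎

**Proof of Theorem 3.** Suppose all axons have length $a$, and put $a'=a+\delta$. Then $F_j$ lies within $a'$ of $B_j$, so $S\le2a'b_j+\pi a'^2$. For small $\epsilon$,

$$V+\alpha\delta\ge\Big(\alpha-\frac{\pi\beta}2\Big)a'+\frac{\beta S}{2a'}\ge V_0\sqrt{2-\pi\epsilon^2}.$$

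To attain this asymptotically, use the combs with $w=\sqrt2\,t$, and vertical axons of length $w/2$ pointing toward the nearest track.

Now suppose $A_i=x_i+A$, where $A$ has length $a$. Every partner of $j$ has $x_i\in B_j-A$. Hence $F_j\subset B_j+E$, where $E$ is the closed $\delta$-neighborhood of $-A$. The set $B_j+E$ is obtained by sliding $E$ along the edges of $B_j$, starting from the cell body.

Consider an edge of length $l$ and a line parallel to it. Each piece of $-A$ in the strip of half-width $\delta$ about the line contributes one interval to the intersection of $E$ with the line. Sliding lengthens each interval by $l$. By Eq. (9), the edge adds area at most $l(a+2\delta)$. The initial area is at most $2\delta a+\pi\delta^2$, so

$$S\le2\delta a+\pi\delta^2+b_j(a+2\delta)\le(a+2\delta)(b_j+2\delta). \tag{17}$$

This gives $V\ge2V_0-2\delta(\alpha+\beta)\ge(2-4\gamma)V_0$. To attain it asymptotically, use the combs with $w=t$, and vertical axons of length $w$ centered on their cell bodies. ∎

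### B. Finite synapses and random connections

**Proof of Theorem 4.** Order the distances from $x_i$ to its synapses as $r_1\ge\dots\ge r_D$. The stretches of the first $k$ synapses lie at distance at least $r_k-\lambda$ from $x_i$, and the axon must reach that distance. Thus $a_i\ge r_k+(k-1)\lambda$. Averaging over $k$ and $i$ gives

$$\bar a\ge\langle u\rangle-\delta+(D-1)\lambda/2.$$

An output tile must fit in a disc of radius $\eta R$, so $D\ge\eta^{-2}\to\infty$. For fixed $0<q\le1$, Eq. (11) with $\tau=t/q$ now yields

$$\frac{\bar a}t\ge\frac1q-\frac\kappa{2q^2}+\frac\chi2-o(1).$$

Also $\bar a/t\ge\chi$. Adding these inequalities with weights $q^2$ and $1-q^2$ gives $V/V_0\ge q+\chi(1-q^2/2)-o(1)$. The choice $q=\min(1,1/\chi)$ gives $g$.

For the upper bound, start from the combs with $w=t\sqrt{\chi^2+4}$. Lengthen the teeth arbitrarily slightly so that none ends at the abscissa of an input. Counting output tiles shows that at most

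$$D'=\lceil\pi n_2(\rho+w+\eta R)^2\rceil=D(1+o(1))$$

teeth pass through any point of a track. Replace each track by a centered band of $D'$ lanes, each of width $\lambda$. Its width $W=D'\lambda$ is eventually less than $w$.

At each abscissa, rank the teeth present in the band by the lexicographic order of their cell bodies. Put the tooth of rank $k$ on the midline of lane $k$, with a vertical step wherever its rank changes. Each tooth overlaps $O(D)$ others, and each of these changes its rank by one at most twice. The steps thus add $O(D\lambda)=O(t)$ per tooth, or $O(R)$ per dendrite. The trunk grows by at most $W$. These additions cost $O(\epsilon V_0)$.

Let each axon be the shortest vertical segment that contains its cell body and crosses the nearest band. It meets every partner in a separate lane, so each synapse has its own stretch of length $\lambda$. Its expected length is $W+(w-W)^2/(4w)=(w+W)^2/(4w)$. For some offset,

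$$\frac V{V_0}\le\frac{(w+W)^2}{4wt}+\frac tw+o(1)=G(\chi)+o(1).$$

It remains to compare the bounds. For $\chi\le1$, $G-g\le\chi^2/8<0.1g$. For $\chi\ge1$, note that $G(G-\chi)=1$, whereas $y=1.1g$ satisfies

$$y(y-\chi)=0.66+0.11\chi^2+0.3025/\chi^2>1.$$

So $G<1.1g$ in both cases.

For identical axons, Eq. (17) and $a\ge D\lambda$ give $\liminf V/V_0\ge2$ when $\chi\le1$, and $\liminf V/V_0\ge\chi+1/\chi$ when $\chi\ge1$. In their respective ranges, both values exceed $G=\chi+1/G$. ∎

**Proof of Theorem 5.** In this proof set $S=\pi R^2$, $t=\epsilon\sqrt S$ and $V_0=\alpha t$. Then $V_0$ is the right side of Eq. (6) for each profile. The number $\Lambda=n_2Sp(R)$ equals $D$ or $\ln D$, and so tends to infinity. Put $r_0=t\Lambda^{-1/4}$. Then $n_1r_0^2p(R)=(h_d/h_a)\sqrt\Lambda\to\infty$.

Give each connected pair within distance $R$ the weight $\omega_{ij}=1/p(|x_i-y_j|)$, and every other pair weight zero. For pairs within $R$, the weight has mean one and variance at most $1/p(R)$. Define

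$$f_i=\frac1{n_2S}\sum_j\omega_{ij},\qquad \tilde f_j(x)=\frac1{\pi r_0^2n_1}\sum_{i:\,|x_i-x|\le r_0}\omega_{ij}.$$

Each sum has independent terms. Counting lattice points shows that both quantities have mean $1+o(1)$ and variance $o(1)$, uniformly in $i$, $j$ and $|x-y_j|\le R-r_0$. The rest of the disc $K_j$ of radius $R$ about $y_j$ has area $o(S)$, and the mean of $\tilde f_j$ is bounded there. Consequently

$$\zeta=\overline{|f_i-1|}+\overline{S^{-1}\int_{K_j}|\tilde f_j-1|\,dx}\;\to0$$

in probability. The quantity $\zeta$ depends only on the wiring diagram.

In any layout, a connected pair satisfies $\min(u_j(x),\tau)\le\min(a_i+r_0,\tau)$ whenever $|x-x_i|\le r_0$. Average over these $x$ and sum with weights $\omega_{ij}$:

$$\overline{S^{-1}\int\tilde f_j\min(u_j,\tau)\,dx}\le\overline{f_i\min(a_i+r_0,\tau)}.$$

Restrict the integral to $K_j$ and replace $f_i,\tilde f_j$ by one, at a cost of at most $\zeta\tau$. Equation (8) then gives, for all layouts and all $\tau$ simultaneously,

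$$\bar a+r_0+\zeta\tau\ge\tau-\frac{\tau^2\bar b+\pi\tau^3/3}S. \tag{18}$$

Taking $\tau=t$ proves the lower bound.

For the upper bound, the combs with $\rho=R$ serve all pairs within $R$, at cost $V_0(1+o(1))$. Only the Gaussian tail remains. Let $N_k$ count the partners of an output at distances in $(R+k\ell,\,R+(k+1)\ell]$, for $k\ge0$. The lattice tiles satisfy $\delta R/\ell^2=O(\sqrt{\ln D/C})\to0$. Comparison with the Gaussian integral therefore bounds the mean of $N_k$ by

$$\mu_k=O\big((C/D)e^{-kR/\ell}\big)=O(\epsilon^{-2}e^{-k}).$$

If $N_k\ge1$, add $\nu=\lceil\sqrt{N_k\ell/R}\rceil$ evenly spaced rings in this annulus, each a fine polygon cut open at one point. Join them to $y_j$ by one spoke, and join each partner's cell body to the nearest ring. The added length is

$$O\big((k+2)R\nu+N_k\ell/\nu\big)=O\big((k+2)R\,(1+\sqrt{N_k\ell/R})\big).$$

Now $P(N_k\ge1)\le\mu_k^{1/4}$, and the mean of $\sqrt{N_k}$ is at most $\sqrt{\mu_k}$. Summing over $k$, the expected addition per dendrite is

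$$O\big(R\epsilon^{-1/2}+R\epsilon^{-1}\sqrt{\ell/R}\big)=o(R/\epsilon).$$

Since $\beta R/\epsilon=V_0/\sqrt\pi$, Markov's inequality completes Eq. (6).

Finally, let $(X,Y)$ be any limit point of $(\bar a/t,\;t\bar b/S)$ along which $\zeta\to0$ and $V/V_0\to1$. Then $X+Y=1$. Equation (18) gives $X\ge s-s^2Y$ for all $s>0$, so $XY\ge1/4$. Hence $X=Y=1/2$, which gives Eq. (4). ∎

### C. Projection in three dimensions

**Proof of Theorem 6.** With balls in place of discs, Eq. (11) becomes

$$\bar a+\delta\ge\tau-\frac{\pi\tau^3(\bar b+\tau)}{3S}.$$

Put $\xi=3(\bar a+\delta)/(2t_3)$ and $\tau=\xi t_3$. Since $\pi t_3^3/(3S)=\epsilon^2$,

$$\frac V{V_3}\ge\Big(\frac23-\epsilon^2\Big)\xi+\frac1{3\xi^2}-\gamma_3. \tag{19}$$

The convex function $2\xi/3+1/(3\xi^2)$ has minimum one, which proves the lower bound.

For the upper bound, use parallel tracks through a randomly shifted triangular lattice whose hexagonal cells have area $H$, of order $t_3^2$. An arbitrarily small distortion makes the tracks compatible with a multiple of the period. Each axon goes to the nearest track. Integration over a hexagon gives its expected length as $c_6\sqrt H$, where

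$$c_6=12^{-3/4}\Big(\frac43+\ln3\Big)=0.37719\ldots$$

Each dendrite takes the parts of the tracks within distance $\rho+\sqrt H$ of its cell body. These contain all its partners' axon tips and have expected length $(1+o(1))S/H$. In the perpendicular plane through the cell body, join them along lattice rows and join the rows by one trunk. This adds length $O(R^2/\sqrt H)=o(S/H)$. Minimizing $\alpha c_6\sqrt H+\beta S/H$ over $H$ gives

$$(3\sqrt\pi c_6/2)^{2/3}V_3<1.002\,V_3.$$

The function $2\xi/3+1/(3\xi^2)$ exceeds $1.0023$ at both $\xi=0.95$ and $\xi=1.05$. By Eq. (19), nearly optimal layouts eventually have $\xi$ between these values. Then $2R/\bar a\sim3/[\xi(4\epsilon^2)^{1/3}]$ gives Eq. (7).

For identical axons, repeat the sliding argument for Eq. (17) with cylinders in place of strips:

$$S\le\pi\delta^2a+\tfrac43\pi\delta^3+b_j(2\delta a+\pi\delta^2)\le2\delta\Big(a+\frac{\pi\delta}2\Big)\Big(b_j+\frac{\pi\delta}2\Big).$$

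Hence $V\ge\sqrt{2\alpha\beta S/\delta}-\pi\alpha\delta$. Dividing by $V_3$ gives the last claim. ∎
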